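\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\pmx}{p_{\max}}
\newcommand{\pmn}{p_{\min}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\pdist}{\mathbf{p}\text{-}\!\operatorname{dist}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}

\begin{document}
\title[H\"older Continuity for Anisotropic Equations]
{A Short Proof of Local H\"older Continuity for Anisotropic
$p$-Laplacian Type Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anisotropic $p$-Laplacian, H\"older continuity, logarithmic estimate}
\subjclass[2020]{Primary 35J70, 35J92, 35B65}

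\begin{abstract}
DiBenedetto, Gianazza and Vespri showed that bounded weak solutions of
anisotropic $p$-Laplacian type equations with measurable coefficients
are locally H\"older continuous when the exponents are close to one
another. Their theorem is derived here from one family of test functions
and the Sobolev and Poincar\'e inequalities in $W^{1,1}$. Neither
anisotropic embeddings nor De Giorgi or Moser iteration are used.
\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be an open subset of $\rn$. We study the equation
\begin{equation}\label{Eq:pde}
\dvg\mathbf{A}(x,u,Du)=0\quad\text{in }E,
\end{equation}
for a measurable vector field $\mathbf{A}=(A_1,\dots,A_N)$ whose
components satisfy
\begin{equation}\label{Eq:structure}
A_i(x,u,Du)\,u_{x_i}\ge C_{o,i}|u_{x_i}|^{p_i},\qquad
|A_i(x,u,Du)|\le C_{1,i}|u_{x_i}|^{p_i-1},
\end{equation}
with $p_i>1$ and $0<C_{o,i}\le C_{1,i}$. Denote by $W^{1,\mathbf p}(E)$
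the space of all $u\in L^1(E)$ with $u_{x_i}\in L^{p_i}(E)$ for each $i$.
By a local weak solution we mean a function
$u\in W^{1,\mathbf p}_{\loc}(E)$ for which \eqref{Eq:pde} holds in the
sense of distributions. Set
\[
\pmn=\min_i p_i,\qquad \pmx=\max_i p_i,\qquad
\Lambda=\frac{\max_i C_{1,i}}{\min_i C_{o,i}}.
\]
In this note the \emph{data} are the three numbers $\{N,\pmn,\Lambda\}$.
A bounded solution $u\not\equiv0$ determines the intrinsic distances
\[
d(x,y)=\sum_{i=1}^N\|u\|_{\infty,E}^{\frac{\pmx-p_i}{\pmx}}
|x_i-y_i|^{\frac{p_i}{\pmx}},\qquad
\pdist(K;\partial E)=\inf_{x\in K,\ y\in\partial E}d(x,y).
\]
We give a new proof of the following result \cite[Theorem~1]{DGV}.

\begin{theorem}\label{Thm:main}
The data determine constants $q>1$, $\gm>1$ and $\alpha\in(0,1)$ with
the following property. If
\begin{equation}\label{Eq:gap}
\pmx-\pmn\le\frac1q,
\end{equation}
then every bounded local weak solution $u\not\equiv0$ of
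\eqref{Eq:pde}--\eqref{Eq:structure} has a locally H\"older continuous
representative, and
\begin{equation}\label{Eq:holder}
|u(x)-u(y)|\le\gm\,\|u\|_{\infty,E}
\left(\frac{d(x,y)}{\pdist(K;\partial E)}\right)^{\alpha}
\end{equation}
whenever $K\subset E$ is compact and $x,y\in K$.
\end{theorem}

\begin{remark}
The number $q$ depends on the exponents only through $\pmn$. Thus, once
the data are fixed, the other exponents may lie anywhere in
$[\pmn,\pmn+\frac1q]$.
\end{remark}

\begin{remark}
In \cite{DGV} the theorem is stated for $\bar p<N$, where $\bar p$ is the
harmonic mean of the $p_i$, and the cases $\bar p=N$ and $\bar p>N$ are
discussed in a remark. The number $\bar p$ plays no role below, so one
argument covers all three cases.
\end{remark}

\section{Novelty and Significance}
For equations with measurable coefficients, H\"older estimates have been
obtained under special structures in which the $p_i$ take two values;
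see for instance \cite{LS,LSV}. Theorem~\ref{Thm:main} allows $N$ distinct
exponents. Its proof in \cite{DGV} follows the two stages of De Giorgi's
method \cite{DG}. The first is a critical mass lemma, obtained by
iterating over sequences of cylinders, levels and cutoff functions, with
Troisi's anisotropic embedding \cite{Tr} applied at each step. The second
shows that the critical mass is reached, by estimating double truncations
of $u$ and summing over dyadic levels. Adimurthi \cite{A}, who replaces
\eqref{Eq:gap} by a hypothesis on the double truncations, keeps both
stages, but observes that an isotropic Sobolev inequality suffices in
the first. In the isotropic case, Moser \cite{M} and Klaus and Liao
\cite{KL} replace the second stage by an estimate for $\ln u$. They still
need a local supremum bound, which is itself proved by iteration.

Here both stages are replaced by the single inequality \eqref{Eq:energy}.
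We normalize a logarithm $v$ of the solution so that $|v|\le1$, and
truncate it along the pyramids $k+\max_i|x_i|$ instead of along constant
levels. These truncations already have compact support. Hence there are
no cutoff functions, and both sides of \eqref{Eq:energy} involve the same
set. A low position of the pyramid shows that $v_+$ is small in $L^1$.
Raising the pyramid gives a first order differential inequality, which
turns this into a pointwise bound. The only induction left is the usual
passage from a reduction of the oscillation to \eqref{Eq:holder}. That
step is omitted as standard in \cite{DGV}, and is written out in
Section~\ref{S:proof}.

Several ingredients are borrowed. The intrinsic cylinders, and the use of
\eqref{Eq:gap} to bound factors like $e^{q(\pmx-\pmn)}$, come from
\cite{DGV}. The logarithm, and the negative power of $u$ in the test
function, are Moser's \cite{M}. The differential inequality is a classical
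tool for global bounds \cite[Chapter~2, Lemma~5.1]{LU}, and Tilli \cite{T}
has used a differential inequality in place of iteration in the isotropic
H\"older theory. Localizing by subtracting a barrier is familiar from the
growth lemmas for non-divergence equations \cite{L}. Our contribution is
to combine these devices in the test function \eqref{Eq:test}.

\section{Preliminaries and Intrinsic Geometry}
From now on $p=\pmn$. The letter $\gm$ stands for positive constants that
depend on the data alone; before $q$ is fixed, in the proof of
Lemma~\ref{Lm:osc}, none of them depends on $q$. Let
$K_\rho=(-\rho,\rho)^N$.

We quote two classical inequalities, whose constants depend only on $N$.
If $f\in W^{1,1}(\rn)$ has compact support, then the Sobolev inequality
$\|f\|_{N/(N-1)}\le\gm\|Df\|_1$ (\cite[Theorem~7.10]{GT}; it is immediate
for $N=1$) and H\"older's inequality give
\begin{equation}\label{Eq:sobolev}
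\int_{\rn}|f|\,dx\le\gm\,\big|[f\ne0]\big|^{\frac1N}\int_{\rn}|Df|\,dx.
\end{equation}
If $f\in W^{1,1}(K_1)$ vanishes on at least half of $K_1$, then the
Poincar\'e inequality \cite[(7.45)]{GT} gives
\begin{equation}\label{Eq:poincare}
\int_{K_1}|f|\,dx\le\gm\int_{K_1}|Df|\,dx.
\end{equation}

\subsection{The Equation and Its Scaling}
By \eqref{Eq:structure}, after division by $\min_iC_{o,i}$ the function
$A_i(x,u,Du)$ has the form $a_i(x)|u_{x_i}|^{p_i-2}u_{x_i}$, with $a_i$
measurable and $1\le a_i\le\Lambda$. Therefore
\begin{equation}\label{Eq:weak}
\sum_{i=1}^N\int a_i|u_{x_i}|^{p_i-2}u_{x_i}\,\vp_{x_i}\,dx=0,
\qquad 1\le a_i\le\Lambda.
\end{equation}
By mollification, this holds for every $\vp\in W^{1,\mathbf p}$ with
compact support in the domain of $u$. Below, a \emph{solution} is any
$u\in W^{1,\mathbf p}_{\loc}$ that satisfies \eqref{Eq:weak} for some
such coefficients. If $u$ is a solution, so are $c\pm u$ for all
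constants $c$.

For $y\in\rn$ and $\om,\rho>0$, introduce the change of variables
\begin{equation}\label{Eq:scaling}
x_i=y_i+\om\rho^{\frac{\pmx}{p_i}}z_i,\qquad \tilde u(z)=\frac{u(x)}{\om}.
\end{equation}
It multiplies all terms of \eqref{Eq:weak} by the same constant, and so
takes solutions to solutions. The cube $K_5$ in the variable $z$
corresponds to the cylinder
\[
Q_y(\om,\rho)=\big\{x:\ |x_i-y_i|<5\om\rho^{\frac{\pmx}{p_i}},\
i=1,\dots,N\big\}.
\]

\subsection{A Logarithmic Energy Inequality}\label{S:energy}
Let $u$ be a solution in $K_5$ with $0\le u\le1$, and let $q>1$. Put
$\psi(x)=\max_i|x_i|$ and, for $k\ge-3$,
\[
U=u+e^{-q},\qquad v=-\frac1q\ln U,\qquad
w_k=(v-\psi-k)_+,\qquad S_k=[w_k>0].
\]
Since $e^{-q}\le U\le2$, we have $|v|\le1$. Hence $w_k$ vanishes where
$\psi\ge1-k$, and in particular has compact support in $K_5$.

\begin{lemma}\label{Lm:energy}
If \eqref{Eq:gap} holds for this $q$, then for all $k\ge-3$
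\begin{equation}\label{Eq:energy}
\sum_{i=1}^N\int_{S_k}(1+qw_k)\,|v_{x_i}|^{p_i}\,dx\le\gm\,|S_k|,
\end{equation}
with $\gm$ independent of $q$ and $k$.
\end{lemma}

\begin{proof}
In \eqref{Eq:weak} take
\begin{equation}\label{Eq:test}
\vp=(qU)^{1-p}\,w_k.
\end{equation}
This is admissible, because both factors are bounded and belong to
$W^{1,\mathbf p}_{\loc}(K_5)$, and $w_k$ has compact support. We have
$D\vp=0$ a.e.\ outside $S_k$, while a.e.\ in $S_k$
\[
u_{x_i}=-qUv_{x_i},\qquad
\vp_{x_i}=(qU)^{1-p}\Big[\big(1+(p-1)qw_k\big)v_{x_i}-\psi_{x_i}\Big].
\]
Setting $b_i=a_i\,(qU)^{p_i-p}$ and using $|\psi_{x_i}|\le1$, we obtain
\[
\sum_{i=1}^N\int_{S_k}b_i\big(1+(p-1)qw_k\big)|v_{x_i}|^{p_i}\,dx
\le\sum_{i=1}^N\int_{S_k}b_i\,|v_{x_i}|^{p_i-1}\,dx.
\]
Since $p_i\le p+1$, we have $t^{p_i-1}\le\frac12t^{p_i}+2^p$ for all
$t\ge0$, as one sees by separating $t\ge2$ from $t<2$. Thus
\[
\sum_{i=1}^N\int_{S_k}b_i\big(\tfrac12+(p-1)qw_k\big)|v_{x_i}|^{p_i}\,dx
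\le2^p\sum_{i=1}^N\int_{S_k}b_i\,dx.
\]
Finally, $e^{-q}\le qU\le2q\le e^q$, and $0\le p_i-p\le\frac1q$ by
\eqref{Eq:gap}. Hence $e^{-1}\le b_i\le e\Lambda$, and \eqref{Eq:energy}
follows.
\end{proof}

\section{An Oscillation Lemma}
\begin{lemma}\label{Lm:osc}
The data determine $q>1$ and $\theta\in(0,1)$ such that, if
\eqref{Eq:gap} holds, then for every solution $u$ in $K_5$
\[
\essosc_{K_5}u\le1\qquad\text{implies}\qquad\essosc_{K_{1/4}}u\le\theta.
\]
\end{lemma}

\begin{proof}
Adding a constant, we may assume $0\le u\le1$. Replacing $u$ by $1-u$ if
necessary, we may also assume that $u\ge\frac12$ on at least half of
$K_1$. With $q$ still to be chosen, use the notation of
Section~\ref{S:energy} and set
\[
Y(k)=\int_{K_5}w_k\,dx=\int_k^\infty|S_t|\,dt.
\]

First take $k=-3$ in \eqref{Eq:energy}. Since $w_{-3}\ge1$ in $K_1$, this
gives $\int_{K_1}|v_{x_i}|^{p_i}dx\le\gm/q$ for each $i$. The function
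$(v-\frac1q)_+$ vanishes where $u\ge\frac12$, and $w_0\le v_+$ vanishes
outside $K_1$. So by \eqref{Eq:poincare}, H\"older's inequality and
$p_i\le p+1$,
\begin{equation}\label{Eq:small}
Y(0)\le\frac{2^N}q+\int_{K_1}\Big(v-\frac1q\Big)_+dx
\le\frac{2^N}q+\gm\int_{K_1}|Dv|\,dx\le\gm_1\,q^{-\frac1{p+1}}.
\end{equation}

Next take $k\ge0$. In $S_k$ we have
$|Dw_k|\le1+N+\sum_i|v_{x_i}|^{p_i}$, so \eqref{Eq:energy} gives
$\int_{K_5}|Dw_k|\,dx\le\gm|S_k|$. Then \eqref{Eq:sobolev} yields
\[
Y(k)\le\gm\,|S_k|^{\frac{N+1}N}.
\]
Suppose that $Y(\frac14)>0$. Since $Y$ is Lipschitz and non-increasing,
$Y^{\frac1{N+1}}$ is then Lipschitz on $[0,\frac14]$, and a.e.\ in this
interval
\[
-\frac{d}{dk}Y(k)^{\frac1{N+1}}
=\frac{|S_k|}{(N+1)\,Y(k)^{\frac N{N+1}}}\ge\frac1{\gm_2}.
\]
Integration over $[0,\frac14]$ gives
\begin{equation}\label{Eq:large}
Y(0)\ge(4\gm_2)^{-(N+1)}.
\end{equation}

The constants $\gm_1$ and $\gm_2$ depend only on the data. Fix $q>1$ so
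large that $\gm_1q^{-\frac1{p+1}}<(4\gm_2)^{-(N+1)}$. Then
\eqref{Eq:large} contradicts \eqref{Eq:small}, and therefore
$Y(\frac14)=0$. It follows that $v\le\psi+\frac14\le\frac12$ a.e.\ in
$K_{1/4}$, that is, $u\ge e^{-q/2}-e^{-q}$ there. As $u\le1$, the lemma
holds with $\theta=1-e^{-q/2}+e^{-q}$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}\label{S:proof}
Let $q$ and $\theta$ be given by Lemma~\ref{Lm:osc}. The change of
variables \eqref{Eq:scaling} with $\om=\|u\|_{\infty,E}$ and $\rho=1$
divides $u$, $d$ and $\pdist(K;\partial E)$ by $\|u\|_{\infty,E}$. We may
therefore assume that
\[
\|u\|_{\infty,E}=1,\qquad d(x,y)=\sum_{i=1}^N|x_i-y_i|^{\frac{p_i}{\pmx}}.
\]
Let $R=\pdist(K;\partial E)>0$. (If $E=\rn$, take any $R>0$ and let
$R\to\infty$ at the end.) Fix $y\in K$, and for $n=0,1,\dots$ set
\[
\om_n=2\theta^n,\qquad\rho_n=\frac{R}{10N}\,20^{-n},\qquad
Q_n=Q_y(\om_n,\rho_n).
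\]
Every $x\in Q_0$ satisfies $d(x,y)<10N\rho_0=R$. Thus the connected set
$Q_0$ does not meet $\partial E$, and so lies in $E$. Each edge of
$Q_{n+1}$ is at most $\frac1{20}$ of the corresponding edge of $Q_n$.
Hence, when \eqref{Eq:scaling} maps $Q_n$ onto $K_5$, it maps $Q_{n+1}$
into $K_{1/4}$. Starting from $\essosc_{Q_0}u\le2$, Lemma~\ref{Lm:osc}
gives by induction
\begin{equation}\label{Eq:decay}
\essosc_{Q_n}u\le2\theta^n\qquad\text{for all }n\ge0.
\end{equation}
Since $K$ and $y$ are arbitrary, the essential oscillation of $u$ vanishes
at every point of $E$. The limit of the averages of $u$ over shrinking
balls is therefore a continuous representative, which we use from now on.

Let $\lambda=\theta/20$, and define $\alpha\in(0,1)$ by
$\lambda^\alpha=\theta$. Let $x\in K$ with $0<d(x,y)<\rho_0$, and choose
$n\ge0$ so that $\lambda^{n+1}\le d(x,y)/\rho_0<\lambda^n$. For each $i$,
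\[
|x_i-y_i|<(\theta^n\rho_n)^{\frac{\pmx}{p_i}}
\le\theta^n\rho_n^{\frac{\pmx}{p_i}},
\]
so $x\in Q_n$. By \eqref{Eq:decay},
\[
|u(x)-u(y)|\le2\theta^n=\frac2\theta\,\lambda^{\alpha(n+1)}
\le\frac2\theta\left(\frac{d(x,y)}{\rho_0}\right)^\alpha.
\]
The last bound also holds when $d(x,y)\ge\rho_0$, because $|u|\le1$.
Since $\rho_0=R/(10N)$, this proves \eqref{Eq:holder} with
$\gm=20N/\theta$.\qed

\end{document}
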